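# Large selfish players waste capacity: the exact factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study routing games in which each of $K$ players splits its demand over the paths of a network. For infinitesimal users, Roughgarden and Tardos showed that an equilibrium costs no more than an optimal routing of twice the demand, whatever the latency functions. This is known to fail for large players. We prove that the correct factor for $K$ players is $\kappa=(1+\sqrt K)/2$. For arbitrary standard latencies, every equilibrium costs at most the optimum for $\kappa$ times the demand if $K\ge4$, and at most $1.1$ times that optimum if $K=2,3$. With any smaller factor the ratio is unbounded. The same number governs throughput: an equilibrium with finite delays exists whenever the load is below $1/\kappa$, and this threshold cannot be raised, even in networks of M/M/1 queues.

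Players with a common origin and destination lose no throughput. For them we determine the price of anarchy of M/M/1 networks. It is exactly $(K+1)^2/4$ in general, and exactly $K/(2\sqrt K-1)$ on series-parallel networks. The last result closes a gap left by Ayesta, Brun and Prabhu for parallel servers.

## 1 Introduction

### 1.1 Motivation

Much traffic is routed by a few large agents, such as carriers, fleet operators and the dispatchers of a server farm. Each agent minimizes the delay of its own traffic and ignores the delay it causes to the others. A network owner who cannot prescribe routes can still provide spare capacity. We ask how much is needed to make up for the lack of coordination among $K$ such agents.

### 1.2 The static model

The usual model is the *atomic splittable routing game*, studied for communication networks by Orda, Rom and Shimkin [10]. Every player divides a fixed demand among the paths from its origin to its destination. The latency of a link depends on the total flow $z$ that it carries.

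The basic example in communication networks is the M/M/1 latency $1/(u-z)$, which becomes infinite at the capacity $u$. Our main upper bound allows all the usual latency functions, with or without capacities. Our lower bounds use M/M/1 latencies only.

### 1.3 Selfish behavior of large players

Selfish play is described by a *Nash equilibrium* (NE). The *price of anarchy* (PoA) is the largest ratio between the total latency of an NE and the least possible total latency.

Without restrictions on the latencies the PoA is unbounded. One then asks for a *bicriteria bound*, which compares an NE with an optimal routing of $\lambda$ times the demand. The smallest valid $\lambda$ measures the capacity that selfishness wastes.

Finite capacities also raise the question of whether any equilibrium has finite delays. For infinitesimal users and M/M/1 latencies this holds whenever the demand fits strictly into the network, because the equilibrium minimizes a logarithmic barrier. We will see that large players behave differently.

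### 1.4 The state of the art

Roughgarden and Tardos [12] proved the bicriteria bound with $\lambda=2$ for infinitesimal users, and also stated it for atomic splittable games. Cominetti, Correa and Stier-Moses [4] showed that this extension is incorrect. Their substitute depends on the class of latency functions, and it is infinite for the class of all standard latencies. To our knowledge, the correct latency-independent factor was not known for any $K\ge2$.

For restricted classes such as polynomials of bounded degree, the PoA was bounded in [4] and by Harks [6]. Roughgarden and Schoppmann [11] determined it for an unrestricted number of players. Harks [6] also proved that the PoA is at most $K$ on parallel links, and that it is unbounded in general networks even with two players.

For M/M/1 latencies at arbitrary load, the sharpest results concern parallel links. With infinitesimal users, the worst PoA equals the number of links [8, 13]. With $K$ players, Ayesta, Brun and Prabhu [1] placed it between $K/(2\sqrt K-1)$ and $\sqrt K$. Doncel et al. [5] analyzed the worst case for two classes of servers. Recently, Kishor and Niyogi [9] expressed the cost ratio of an instance through its server loads. We know of no exact value for $K$ players on arbitrary parallel servers, or in general networks with one origin and one destination.

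### 1.5 Our main results

Throughout, let
$$\kappa=\frac{1+\sqrt K}{2}.$$

We prove that $\kappa$ is the exact bicriteria factor, and that $1/\kappa$ is the exact load threshold below which an NE with finite delays is guaranteed (Theorems 1 and 2). So the guaranteed share of the throughput is about $83\%$ for two players and one half for nine players, and it tends to zero as $K$ grows.

If all players have the same origin and destination, an NE exists at every load below one (Theorem 3). For M/M/1 latencies and $K\ge 2$, the results are as follows.

| Networks | An NE is guaranteed below load | Worst PoA |
|---|---|---|
| arbitrary origins and destinations | $1/\kappa$ | $\infty$ |
| common origin and destination | $1$ | $(K+1)^2/4$ |
| the same, series-parallel | $1$ | $K/(2\sqrt K-1)$ |

Our cost bounds use the variational approach of [4, 6, 11]. The existence and non-existence proofs rescale costs along a subsequence to obtain a homogeneous limit game. That technique is used in [14, 15] for non-atomic games with growing demand.

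### 1.6 The structure of the paper

Section 2 defines the model. Section 3 presents the results, and Section 4 concludes. The longer proofs are in the Appendix.

## 2 The Model

A game $\Gamma$ consists of the following data.

- A finite directed graph with link set $E$.
- For each link $e$, a capacity $u_e\in(0,\infty]$ and a *standard* latency $\ell_e:[0,u_e)\to[0,\infty)$. This means that $\ell_e$ is continuously differentiable and non-decreasing, and that $L_e(z):=z\ell_e(z)$ is convex. If $u_e<\infty$, we also require $\ell_e(z)\to\infty$ as $z\to u_e$.
- Players $i=1,\dots,K$ with origins $o_i$, destinations $t_i$ and demands $d_i>0$. The strategy set $F_i\neq\emptyset$ is the polytope of link flows obtained by splitting $d_i$ over simple $o_i$–$t_i$ paths.

An *M/M/1 game* has $\ell_e(z)=c_e/(u_e-z)$ with finite $u_e$ and weights $c_e>0$. A link of integer weight $c$ is equivalent to $c$ links of weight one in series. Scaling all weights changes neither equilibria nor cost ratios. Hence every example with rational weights yields one with unit weights.

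A *profile* is a tuple $x=(x^i)$ with $x^i\in F_i$. Its total flow on $e$ is $x_e=\sum_i x^i_e$, and it is *stable* if $x_e<u_e$ for all $e$. In a stable profile, player $i$ pays $\sum_e x_e^i\ell_e(x_e)$. The total cost is $C(x)=\sum_e L_e(x_e)$.

An *NE* is a stable profile in which no player can lower its cost by changing its own flow. A change that overloads a link costs the player $\infty$. Thus an NE always has finite delays.

Each player's cost is convex in its own flow. Indeed, the derivative of $z\mapsto z\ell(z+a)$ is
$$\frac{a\,\ell(z+a)+z\,L'(z+a)}{z+a},$$
a mean of two non-decreasing functions with growing weight on the larger one. So a stable profile $x$ is an NE if and only if
$$\sum_e m_e^i\,(z_e-x_e^i)\ge0\quad\text{for all } i \text{ and } z\in F_i,\qquad m_e^i:=\ell_e(x_e)+x^i_e\ell_e'(x_e).\tag{1}$$
Equivalently, player $i$ uses only shortest paths for the *marginal lengths* $m^i_e$.

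Let $\mathrm{OPT}(\lambda)$ be the least total cost of a stable profile for the demands $\lambda d_1,\dots,\lambda d_K$, or $\infty$ if there is none. The PoA is the supremum of $C(x)/\mathrm{OPT}(1)$ over all NE $x$. The *load* of the game is
$$\rho(\Gamma)=\min_{y}\max_e\frac{y_e}{u_e},$$
where $y$ ranges over all profiles. Thus $\mathrm{OPT}(\lambda)<\infty$ if and only if $\lambda\rho(\Gamma)<1$.

## 3 Large selfish players waste capacity: a general discussion

### 3.1 Limit games at capacity

We begin with an inequality for one link. Part a) is the basic estimate of [4] in factored form. Its factorization shows where $\kappa$ comes from.

**Lemma 1.** *Let $x^1,\dots,x^K$ and $y^1,\dots,y^K$ be non-negative numbers with sums $x$ and $y$. Put $Q=\sum_i x^i(y^i-x^i)$. Then:*

*a) $Q\le(\kappa y-x)\big(x+(\kappa-1)y\big)/K$.*

*b) If $\kappa y\ge x$, then $\kappa Q\le x(\kappa y-x)$.*

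*Proof.* Let $x^1$ be the largest $x^i$. Then $\sum_i x^iy^i\le x^1y$, and the Cauchy–Schwarz inequality gives
$$Q\le\frac{y^2}4-\Big(x^1-\frac y2\Big)^2-\sum_{i\ge2}(x^i)^2\le\frac{y^2}4-\frac1K\Big(x-\frac y2\Big)^2 .$$
Factoring the right side gives a).

Applying a) with $(x/\kappa,0,\dots,0)$ in place of $(y^i)$ shows that $\sum_i(x^i)^2\ge x^1x/\kappa$. Hence $\kappa Q\le x^1(\kappa y-x)$, which implies b). ∎

If a game has no NE, then it has a limit in which only full links have a price and all costs are quadratic.

**Lemma 2.** *Suppose that $\Gamma$ has no NE. Then there are a profile $x$ and prices $p_e\ge0$, not all zero, such that $p_e>0$ implies $x_e\ge u_e$, and*
$$\sum_e p_e\,x_e^i\,(z_e-x^i_e)\ge0\quad\text{for all } i\text{ and } z\in F_i.\tag{2}$$

*Proof.* See the Appendix. ∎

### 3.2 The exact factor for arbitrary latencies

**Theorem 1.** *Consider a game with $K$ players and standard latencies. If $\rho(\Gamma)<1/\kappa$, then an NE exists, and every NE $x$ satisfies*
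$$C(x)\le\frac{2\sqrt K}{K-\sqrt K+2}\;\mathrm{OPT}(\kappa).$$
*The coefficient is at most $1$ for $K=1$ and for $K\ge4$. It is below $1.1$ for $K=2,3$.*

*Proof.* See the Appendix. ∎

The proof uses only that the sets $F_i\subseteq\mathbb R_+^E$ are compact and convex. It therefore covers general splittable congestion games, and players who control several origin–destination pairs.

Both conclusions of Theorem 1 fail as soon as $\kappa$ is replaced by a smaller number.

**Theorem 2.** *Let $K\ge2$ and $1\le\lambda<\kappa$. Consider the M/M/1 games with unit weights, $K$ players and $\rho(\Gamma)<1/\lambda$.*

*a) Some such game has no NE.*

*b) The ratio $C(x)/\mathrm{OPT}(\lambda)$ is unbounded over these games and their NE $x$.*

*Proof.* See the Appendix. ∎

The example is a ring of $K$ blocks. Each block is a rectangle dissected into squares, with one queue per square, as in the electrical networks of Brooks, Smith, Stone and Tutte [3]. A player crosses either its own rectangle horizontally or all other rectangles vertically. The loss of capacity approaches $\kappa$ as the ratio of the sides approaches $\sqrt K-1$.

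### 3.3 A common origin and destination

When all players have the same paths available, no throughput is lost. In M/M/1 games the PoA is then bounded independently of the load and of the size of the network.

**Theorem 3.** *Consider a game with $K$ players who have a common origin and a common destination, and let $\rho(\Gamma)<1$.*

*a) An NE exists for all standard latencies.*

*b) In an M/M/1 game, the PoA is at most $(K+1)^2/4$.*

*c) The constant in b) is best possible for every $K$, even with unit weights.*

*Proof.* See the Appendix. ∎

The example for c) has one large player and $K-1$ small ones. No single player sends flow around a cycle, but together they do.

### 3.4 A further refinement: series-parallel networks

A two-terminal network is *series-parallel* if it is built from single links by series and parallel compositions. In such a network the largest player has the largest flow on every link. This is the nesting property of [2], proved for parallel links in [10]. It allows us to use the marginal lengths of that player alone.

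**Theorem 4.** *Consider an M/M/1 game with $K$ players, a common origin, a common destination and $\rho(\Gamma)<1$. Suppose that the network is series-parallel between these terminals, or that all demands are equal. Then the PoA is at most*
$$\frac{K}{2\sqrt K-1}.$$
*This constant is best possible already for parallel links with unit weights and equal demands.*

*Proof.* See the Appendix. ∎

In particular, the lower bound of [1] is the exact PoA for parallel servers.

## 4 Conclusion

For $K$ atomic splittable players, the factor $2$ of the non-atomic bicriteria bound becomes $(1+\sqrt K)/2$. In queueing networks this factor is a real loss of throughput. The loss disappears when the players share their origin and destination, and we have determined the PoA of M/M/1 games in that case.

We have not decided existence at load exactly $1/\kappa$, and we do not claim that the coefficient in Theorem 1 is optimal. The examples for Theorems 2 and 3 contain directed cycles, so acyclic networks may admit better constants.

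## Appendix

### Proof of Lemma 2

For $0<\eta<\min_e u_e$, put $\hat x_e=\min\{x_e,u_e-\eta\}$. Call a profile, stable or not, an *$\eta$-solution* if it satisfies the inequalities in (1) with
$$m^i_e=\ell_e(\hat x_e)+x_e^i\ell_e'(\hat x_e).$$

The Hartman–Stampacchia theorem [7] states that for a continuous map $m:X\to\mathbb R^N$ on a non-empty compact convex set $X\subseteq\mathbb R^N$, some $x\in X$ satisfies $\langle m(x),z-x\rangle\ge0$ for all $z\in X$. With $X=\prod_iF_i$, it shows that $\eta$-solutions exist.

An $\eta$-solution with $x_e\le u_e-\eta$ for all $e$ is an NE. Since $\Gamma$ has none, every $\eta$-solution has a link with $x_e>u_e-\eta$.

Consider a link of finite capacity $u$. Convexity gives $L(z)\le L(u-\delta)+\delta L'(z)$ for $u-\delta<z<u$. Since $L(z)\to\infty$ and $\delta>0$ is arbitrary, $L'/L\to\infty$ as $z\to u$. As $L'/L=1/z+\ell'/\ell$, we obtain $\ell'/\ell\to\infty$, and hence also $\ell'\to\infty$.

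Now take $\eta$-solutions with $\eta\to0$, and use the scaling factor $g=\max_e\ell_e'(\hat x_e)$. By the above, $g\to\infty$. Along a subsequence, the profiles converge to a profile $x$, and $\ell'_e(\hat x_e)/g\to p_e$ with $\max_e p_e=1$.

- If $x_e<u_e$ in the limit, then $\ell_e(\hat x_e)$ and $\ell'_e(\hat x_e)$ stay bounded. So $p_e=0$ and $\ell_e(\hat x_e)/g\to0$.
- Otherwise $\hat x_e\to u_e$, and $\ell_e(\hat x_e)/g\le\ell_e(\hat x_e)/\ell'_e(\hat x_e)\to0$.

Dividing the defining inequalities by $g$ and passing to the limit gives (2). ∎

### Proof of Theorem 1

Let $y$ be any profile with $\kappa y_e<u_e$ for all $e$. Such profiles exist because $\rho(\Gamma)<1/\kappa$. For a profile $x$, write $Q_e=\sum_i x^i_e(y^i_e-x^i_e)$.

**Existence.** Suppose that there is no NE, and take $x$ and $p$ from Lemma 2. Summing (2) with $z=y^i$ gives $\sum_e p_eQ_e\ge0$. But $p_e>0$ implies $\kappa y_e<u_e\le x_e$, and then $Q_e<0$ by Lemma 1 a). This is a contradiction.

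**The cost bound.** Let $x$ be an NE. Summing (1) with $z=y^i$ gives
$$\kappa\,C(x)\le\sum_e T_e,\qquad T_e:=\kappa y_e\ell_e(x_e)+\kappa\,\ell'_e(x_e)Q_e .\tag{3}$$

Fix a link, drop its index, and put $Y=\kappa y$. The tangent inequality for the convex function $L$ reads
$$Y\ell(x)+x\ell'(x)(Y-x)\le L(Y).\tag{4}$$
We claim that
$$T\le\big(1-1/\sqrt K\big)L(x)+L(Y).\tag{5}$$

If $Y\ge x$, then Lemma 1 b) and (4) give $T\le L(Y)$.

If $Y<x$, write $Y=\vartheta x$ with $0\le\vartheta<1$, and put
$$\omega=\frac{\kappa+(\kappa-1)\vartheta}{K}\in\Big(0,\frac1{\sqrt K}\Big].$$
Lemma 1 a) says that $\kappa Q\le\omega x(Y-x)$. With (4) we obtain
$$T\le Y\ell(x)+\omega\big(L(Y)-Y\ell(x)\big)=\vartheta(1-\omega)L(x)+\omega L(Y).$$
The function $\vartheta\mapsto\vartheta(1-\omega)$ is concave. Since $K=(2\kappa-1)^2$, its derivative at $\vartheta=1$ is
$$\frac{K-3\kappa+2}{K}=\frac{(4\kappa-3)(\kappa-1)}K\ge0 .$$
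Its maximum on $[0,1]$ is therefore its value $1-1/\sqrt K$ at $\vartheta=1$. This proves (5).

By (3) and (5),
$$\big(\kappa-1+1/\sqrt K\big)\,C(x)\le C(\kappa y).$$
The coefficient on the left equals $(K-\sqrt K+2)/(2\sqrt K)$. Minimizing over $y$ proves the bound.

This coefficient is at least $1$ exactly when $(\sqrt K-1)(\sqrt K-2)\ge0$. For $K=2$ and $K=3$, its reciprocal is below $1.094$ and $1.061$, respectively. ∎

### Proof of Theorem 2

**Step 1: blocks.** For positive integers $a,b$ we define a *block* with horizontal width $a$ and vertical width $b$. It consists of *queues*, which are M/M/1 links of weight one. Certain sets of queues are its *crossings*, and each crossing is of horizontal or vertical *kind*.

- If $a=b$, the block is a *square*. It has one queue, of capacity $a$, which forms the only crossing of each kind.
- If $a<b$, the block consists of the block $G'$ with widths $(a,b-a)$ and a square whose queue $e$ has capacity $a$. We call the horizontal kind *serial* and the vertical kind *parallel*. A serial crossing is a crossing of that kind of $G'$ together with $e$. A parallel crossing is either a crossing of that kind of $G'$, or $\{e\}$.
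- If $a>b$, the construction is the same with the two kinds exchanged.

Two properties follow directly by induction.

**(B1)** We have $\sum_e u_e^2=ab$. The capacities in a horizontal crossing sum to $b$, and those in a vertical crossing sum to $a$.

**(B2)** For each kind, an amount equal to its width can be split over its crossings so that every queue $e$ carries exactly $u_e$.

Suppose that amounts $A$ and $B$ cross the block horizontally and vertically. By (B1), the mean of the utilizations $x_e/u_e$ with weights $u_e^2$ equals $A/a+B/b$. We call this number the *level* of the block. If $x_e\le u_e$ throughout, then the level is at most $1$, with equality exactly when all queues are full.

By (B1), (B2) and the Cauchy–Schwarz inequality, the minimum of $\sum_e f_e^2$ over all splittings $f$ is
$$A^2b/a\ \text{ for a horizontal amount }A,\qquad B^2a/b\ \text{ for a vertical amount }B.\tag{6}$$

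We realize a block as a network with one entry and one exit for each kind, using further links called *connectors*. In a square, connectors lead from both entries to the tail of the queue, and from its head to both exits.

To combine $G'$ with a square, add a connector from the serial exit of $G'$ to the serial entry of the square. Then merge their parallel entries, and merge their parallel exits. The new serial entry is that of $G'$, and the new serial exit is that of the square. Inside a block, its entries have no incoming links and its exits have no outgoing links.

**(B3)** Every crossing is the set of queues of a path between the entry and the exit of its kind. Conversely, every such path contains a crossing of that kind.

The first statement is clear from the construction. For the converse, a path of the serial kind must traverse $G'$ between its serial terminals and then use $e$. A path of the parallel kind either uses $e$ or stays in $G'$. Induction completes the argument.

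**Step 2: the limit game in one block.**

**Claim.** *Suppose that several players cross a block $G$, each using crossings of one kind, and that $x_e\le u_e$ for all queues. Let $p_e\ge0$ be prices that are positive only on full queues. Suppose that each player's flow $f$ minimizes the energy $\sum_e p_ef_e^2$ among the splittings of its amount. Then $p$ is constant on $G$, or one kind alone fills all queues of $G$.*

*Proof.* We use induction. The claim is trivial for a square. Let $G$ consist of $G'$ and a queue $e$ of capacity $u$, and let $w$ be the parallel width of $G'$. The hypotheses also hold in $G'$.

The levels of $G'$ and of $e$ have the form $\varphi+\theta'$ and $\varphi+\theta$. Here $\varphi$ is the common contribution of the serial kind, and $\theta',\theta$ are the contributions of the parallel kind.

*Case 1: $p$ is not constant on $G'$.* By induction, one kind alone fills $G'$. If it is the serial kind, then $\varphi=1$, so this kind also fills $e$.

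If it is the parallel kind, then $\varphi=0$. Since $p$ does not vanish identically on $G'$, some parallel player has positive energy. If $p_e$ were zero, that player could reach zero energy by using only $e$. So $p_e>0$, and the parallel kind fills $e$.

*Case 2: $p\equiv p'$ on $G'$.* We may assume $p_e\ne p'$. By (6), a parallel player who sends $F'$ through $G'$ and $F$ through $e$ has energy $p'uF'^2/w+p_eF^2$. An optimal split satisfies $p'F'/w=p_eF/u$. Summing over the parallel players gives
$$p'\theta'=p_e\theta .$$
The part with the larger price has level $1$, so its parallel contribution is at least that of the other part. The equation then forces $\theta'=\theta=0$. Hence $\varphi=1$, and the serial kind fills $G$. ∎

**Step 3: the ring.** Fix $\rho$ with $1/\kappa<\rho<1/\lambda$. Choose positive integers $a,b$ such that $r=b/a$ and $q=(K-1)/r$ satisfy
$$r<K-1,\qquad q\rho>1,\qquad\rho\,\frac{q+K-1}{q+r}>1 .\tag{7}$$
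This is possible by continuity. At $r=\sqrt K-1$ we have $q=2\kappa$, and the last fraction equals $\kappa$.

Take copies $H_1,\dots,H_K$ of the block with widths $(a,b)$, with indices modulo $K$. Take new nodes $o_i,t_i$ and an integer $M>Ka$. For each $i$, add:

- a connector from the vertical exit of $H_i$ to the vertical entry of $H_{i+1}$;
- a *slow link*, of capacity $a$ and weight $M$, from $o_i$ to the horizontal entry of $H_i$;
- a connector from $o_i$ to the vertical entry of $H_{i+1}$;
- connectors to $t_i$ from the horizontal exit of $H_i$ and from the vertical exit of $H_{i-1}$.

All connectors have weight one and capacity $M$. Every player has demand $a\rho$.

A *direct route* of player $i$ is a path whose non-connector links are its slow link and a horizontal crossing of $H_i$. A *detour* is a path whose non-connector links form one vertical crossing of each $H_j$ with $j\neq i$. By (B2), direct routes achieve utilization at most $\rho$ on all links. So the load is below $1/\lambda$.

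Consider a simple $o_i$–$t_i$ path. If it visits the vertical entry of $H_{i+1}$, it must traverse all blocks $H_j$, $j\ne i$, between their vertical terminals. Otherwise it uses the slow link and traverses $H_i$ between its horizontal terminals. By (B3), it therefore contains all non-connector links of a detour or of a direct route.

In a stable profile, the marginal length of a connector is at most $M/(M-Ka)^2$, which tends to $0$. Every other link has marginal length at least $1/a$. Thus, for large $M$, an NE uses only direct routes and detours.

**Step 4: there is no NE for large $M$.** Suppose that an NE exists for arbitrarily large $M$. Let $g$ be the maximum of $(u_e-x_e)^{-2}$ over the queues of all blocks.

Some player uses a direct route, since otherwise every block would have level $q\rho>1$. That route has marginal length at least $M/a$, and hence so do all detours of that player. A queue has marginal length at most $ag$. It follows that $g\to\infty$.

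Pass to a subsequence along which all path flows converge and $(u_e-x_e)^{-2}/g\to p_e$ for every queue. From now on, $x$ denotes the limit profile. Then $x_e\le u_e$, $\max_e p_e=1$, and prices are positive only on full queues.

The latency of a queue is at most $\sqrt g$. So its marginal length for player $i$, divided by $g$, tends to $p_ex_e^i$. A player can exchange one crossing of a block for another of the same kind. Hence, in the limit, it uses only shortest crossings for these lengths. Equivalently, it minimizes its energy in each block, and the Claim applies. Moreover,
$$\text{energy in a block}=\text{amount}\times\text{length of a shortest crossing}.\tag{8}$$

Let $bz_j$ be the amount that player $j$ sends on detours. The level of $H_j$ is
$$\rho+\sum_{k=1}^K z_k-(1+r)z_j .$$
Choose $i$ such that $H_i$ contains a queue of price $1$. In both cases of the Claim, $H_i$ has level $1$. No block has a higher level, so $z_i=\min_jz_j$. This gives
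$$1\ge\rho+(K-1-r)z_i .\tag{9}$$

Player $i$ sends $a\xi$ on direct routes, where $\xi=\rho-rz_i$. We show that $\xi\le qz_i$. This is clear if $\xi=0$.

If $\xi>0$, neither kind alone fills $H_i$, because $0<\xi\le\rho<1$. By the Claim, $p\equiv1$ on $H_i$. By (6) and (8), the shortest horizontal crossing of $H_i$ has length $b\xi$ for player $i$.

In each other block we have $p\le1$. So (6) and (8) show that the shortest vertical crossing has length at most $az_i$ for player $i$. This also holds if $z_i=0$, when all these lengths vanish. Since player $i$ uses a direct route and its slow link has non-negative length, we get
$$b\xi\le(K-1)az_i,$$
which is $\xi\le qz_i$.

Consequently $z_i\ge\rho/(q+r)$. Inserting this in (9) gives $1\ge\rho(q+K-1)/(q+r)$, contrary to (7).

Fix a large $M$, and replace each slow link by $M$ links of weight one in series. This proves a).

**Step 5: unbounded cost.** Let $\Gamma$ be the game from a), and let $x$ be an $\eta$-solution as in the proof of Lemma 2. Define new capacities
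$$u_e'=x_e+\max\{u_e-x_e,\eta\}\ge u_e .$$
Then $u'_e-x_e=u_e-\hat x_e$. So $x$ is stable and satisfies (1) in the M/M/1 game with capacities $u'$, and it is an NE of that game.

Since $\Gamma$ has no NE, some link has $x_e>u_e-\eta$. In the new game we therefore have
$$C(x)\ge\frac{\min_e u_e-\eta}{\eta},$$
which tends to infinity as $\eta\to0$. Raising capacities increases neither the load nor $\mathrm{OPT}(\lambda)$. This proves b). ∎

### Proof of Theorem 3

Put $\alpha_i=d_i/\sum_jd_j$, and let $y=(y_e)$ be the total flow of any stable profile. Then $\alpha_iy\in F_i$. For every profile $x$, the Cauchy–Schwarz inequality gives
$$\sum_i\frac{(x_e^i)^2}{\alpha_i}\ge x_e^2.\tag{10}$$

**Proof of a).** Suppose that there is no NE, and take $x$ and $p$ from Lemma 2. Apply (2) with $z=\alpha_iy$, divide by $\alpha_i$, and sum over $i$. By (10),
$$\sum_e p_ex_e(y_e-x_e)\ge0.$$
This is impossible, since $p\ne0$, and $p_e>0$ implies $y_e<u_e\le x_e$.

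**Proof of b).** Let $x$ be an NE. We measure the flows on each link in units of its slack $s_e=u_e-x_e$:
$$w_e^i=\frac{x^i_e}{s_e},\qquad w_e=\frac{x_e}{s_e},\qquad v_e=\frac{y_e}{s_e},\qquad\sigma_e=\frac{u_e-y_e}{s_e}=1+w_e-v_e>0 .$$
Then
$$m^i_e=\frac{c_e(1+w^i_e)}{s_e},\qquad C(x)=\sum_ec_ew_e,\qquad C(y)=\sum_ec_e\frac{v_e}{\sigma_e}.\tag{11}$$

Apply (1) with $z=\alpha_iy$, divide by $\alpha_i$, and sum over $i$. Using $\alpha_i\le1$ and (10), we obtain
$$\sum_ec_e(K+w_e)v_e\ge\sum_ec_e\sum_i\frac{w^i_e+(w^i_e)^2}{\alpha_i}\ge\sum_ec_e(w_e+w_e^2).$$
Hence $C(x)\le\sum_ec_e\big((K+w_e)v_e-w_e^2\big)$. On each link, substituting $w=v+\sigma-1$ gives
$$(K+w)v-w^2=(K+1-\sigma)v-(\sigma-1)^2\le\frac{(K+1)^2}{4}\cdot\frac v\sigma .$$
With (11), this proves b).

**Proof of c).** The case $K=1$ is trivial, so let $K\ge2$.

*Step 1: prescribing the marginal lengths.* Take any network, any demands, and numbers $\beta_e,\gamma_e>0$. Let $x^i$ minimize
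$$\Phi(\zeta)=\sum_e\big(\beta_e\zeta_e+\tfrac12\gamma_e\zeta_e^2\big)$$
over $F_i$. Define an M/M/1 game by
$$u_e=x_e+\beta_e/\gamma_e,\qquad c_e=\beta_e^2/\gamma_e.\tag{12}$$
Then $m_e^i=\beta_e+\gamma_ex^i_e$, so $x$ is an NE. Its cost is $\sum_e\beta_ex_e$. A flow $y_e\le x_e$ on link $e$ costs
$$\frac{\beta_ey_e}{1+\gamma_e(x_e-y_e)/\beta_e}\le\beta_ey_e.\tag{13}$$

We first allow some $\beta_e,\gamma_e$ to vanish, and perturb them in Step 4. To verify that $\zeta\in F_i$ minimizes $\Phi$, it suffices to give a node potential whose increase along each link is at most $\beta_e+\gamma_e\zeta_e$, with equality when $\zeta_e>0$.

*Step 2: the network and the large player.* Fix $\delta\in(0,\frac12)$ and put $f=(K-1)\delta$. Choose an integer $n>f$ so large that, with $N=n+1$,
$$\Delta:=n^2-Nf>2N^2\delta .\tag{14}$$
The network has origin $o$, destination $t$, and the following links:

- two *rails*, $o\to a_1\to\dots\to a_{n+1}\to t$ and $o\to b_0\to\dots\to b_n\to t$;
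- *rungs* $a_j\to b_j$ for $1\le j\le n$;
- *diagonals* $b_j\to a_{j+1}$ for $0\le j\le n$;
- a *return link* $a_{n+1}\to b_0$.

Let $M>f$ and $P>0$ be parameters, and put $J_j=M-f+(j-1)(n-f)$ for $1\le j\le n$. The table gives the coefficients and the flow of player 1, whose demand is $2M+\Delta$.

| Link | $\beta_e$ | $\gamma_e$ | $x^1_e$ |
|---|---|---|---|
| rung | $1$ | $1$ | $n$ |
| diagonal | $N$ | $0$ | $f$ |
| return link | $0$ | $0$ | $0$ |
| $o\to b_0$ and $a_{n+1}\to t$ | $0$ | $P/M$ | $M$ |
| $o\to a_1$ and $b_n\to t$ | $0$ | $(P+N)/(M+\Delta)$ | $M+\Delta$ |
| $b_{j-1}\to b_j$ and $a_{n+1-j}\to a_{n+2-j}$ | $0$ | $2N/J_j$ | $J_j$ |

This flow is conserved at all inner nodes and has acyclic support, so it lies in $F_1$. It minimizes $\Phi$, as shown by the potential
$$\pi(o)=-P,\qquad\pi(a_j)=(2j-1)N,\qquad\pi(b_j)=2jN,\qquad\pi(t)=(2n+1)N+P .$$

*Step 3: the small players.* Put
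$$R_0=\frac PM,\qquad R_1=\frac{P+N}{M+\Delta}+\sum_{j=1}^n\frac{2N}{J_j}.$$
As $P\to\infty$, we have $R_1/R_0\to M/(M+\Delta)<1$. So for large $P$ there is $Y>0$ with $R_0Y=R_1(Y+\delta)$, and
$$Y+\delta\to\delta(M+\Delta)/\Delta\quad\text{as }P\to\infty .$$
By (14), we can choose first $M$ and then $P$ so large that
$$\frac{2N^2(Y+\delta)}{M-f}<1 .\tag{15}$$

Each player $i\ge2$ has demand $2Y+\delta$. It sends:

- $Y+\delta$ along the rail from $o$ to $a_{n+1}$, and along the rail from $b_0$ to $t$;
- $Y$ on $o\to b_0$ and on $a_{n+1}\to t$;
- $\delta$ on the return link.

This flow is conserved and has acyclic support.

Put $\pi'(a_{n+1})=\pi'(b_0)=0$, and let $\pi'$ increase by $\gamma_ex^i_e$ along every rail link. This is consistent at $o$ and $t$ because $R_0Y=R_1(Y+\delta)$. The required equalities then hold on the rails and on the return link.

On diagonals the inequality holds because $\pi'(a_{j+1})\le0\le\pi'(b_j)$. For a rung, $\pi'(b_j)-\pi'(a_j)$ is a sum of $N$ increments, each at most $2N(Y+\delta)/(M-f)$. By (15) this sum is less than $\beta_e=1$. So $x^i$ minimizes $\Phi$ over $F_i$.

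*Step 4: perturbation and comparison.* All these minimizers are unique. Indeed, two minimizers agree on the links with $\gamma_e>0$. The remaining links, the diagonals and the return link, form a forest and so carry no non-zero circulation.

Choose positive rational coefficients $(\beta^\nu,\gamma^\nu)\to(\beta,\gamma)$. By compactness and uniqueness, the corresponding profiles $x^\nu$ of minimizers converge to $x$. By (12), each $x^\nu$ is an NE of an M/M/1 game with rational weights, and
$$C(x^\nu)\to n^2+fN^2\ge(1+f)n^2 .$$

The rungs, the diagonals and the return link form a directed cycle. Their total flows in $x$ are $n$, $f$ and $f$, respectively. Subtract from the total flow of $x^\nu$ the largest possible amount along this cycle. That amount tends to $f$.

The result is a flow $y^\nu\le x^\nu$ that routes the whole demand. Removing any further cycles gives a stable profile of no greater cost.

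We evaluate $y^\nu$ by (13). The costs of the rails and of the return link tend to $0$, since $\beta_e^\nu\to0$ there. The costs of the diagonals tend to $0$, since $y^\nu_e\to0$ there. The cost of each rung tends to $(n-f)/(1+f)$. Hence
$$\limsup_\nu\mathrm{OPT}(1)\le\frac{n^2}{1+f},\qquad\liminf_\nu\mathrm{PoA}\ge(1+f)^2 .$$
As $\delta\to\frac12$, the last bound tends to $(K+1)^2/4$. Rational weights reduce to unit weights as in Section 2. ∎

### Proof of Theorem 4

Let $x$ be an NE, and let player 1 have the largest demand. We keep the notation of (11). Call a flow $\zeta$ *balanced* if it uses only shortest paths for the lengths $c_e/s_e+c_e\zeta_e/s_e^2$, where the slacks $s_e$ are held fixed. By (1), every $x^i$ is balanced.

**Step 1: player 1 has the largest flow on every link.** A balanced flow minimizes a strictly convex function among flows of the same value. So if all demands are equal, all $x^i$ coincide.

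For series-parallel networks we include a proof of the nesting property. Let $\zeta,\zeta'$ be balanced flows with values $d,d'\ge0$ and shortest path lengths $\mu,\mu'$. We show by induction that $d\ge d'$ implies $\zeta\ge\zeta'$, and that $d>d'$ implies $\mu>\mu'$. Single links and series compositions are immediate.

In a parallel composition, use subscripts I and II for the two parts. Suppose that $d\ge d'$ but $d_{\rm I}<d'_{\rm I}$. Then $d_{\rm II}>d'_{\rm II}$. So $\zeta$ uses part II and $\zeta'$ uses part I. By induction,
$$\mu_{\rm II}\le\mu_{\rm I}<\mu'_{\rm I}\le\mu'_{\rm II}<\mu_{\rm II},$$
which is impossible.

Thus both parts carry at least as much in $\zeta$ as in $\zeta'$, and induction gives $\zeta\ge\zeta'$. If $d>d'$, some part $k$ carries strictly more, and then $\mu=\mu_k>\mu_k'\ge\mu'$.

In both cases of the theorem we conclude that
$$w_e/K\le w^1_e\le w_e\quad\text{for all }e .\tag{16}$$

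**Step 2: the upper bound.** Let $\pi$ be the distance from the origin for the lengths $m^1_e$, and let $D=\sum_id_i$. By (16), player 1 uses every link with $x_e>0$. So $\pi$ increases by exactly $m^1_e$ along each such link. For every stable profile $y$, it follows that
$$\sum_em^1_ex_e=D\,\pi(t)\le\sum_em^1_ey_e ,$$
that is,
$$\sum_ec_e(1+w^1_e)(v_e-w_e)\ge0.\tag{17}$$

On each link, using $v=1+w-\sigma$, we have
$$\begin{aligned}\frac v\sigma-(1+w^1)(v-w)&=\frac{1+w}\sigma+(1+w^1)\sigma-2-w^1\\&\ge2\sqrt{(1+w)(1+w^1)}-2-w^1\\&\ge2\sqrt{w\,w^1}-w^1\\&\ge\frac{2\sqrt K-1}K\,w .\end{aligned}$$
The first two inequalities are the arithmetic–geometric mean and Cauchy–Schwarz inequalities. The last one uses (16) and the fact that $\tau\mapsto2\sqrt{w\tau}-\tau$ is non-decreasing on $[0,w]$.

Multiply by $c_e$ and sum over the links. By (11) and (17),
$$C(y)\ge\frac{2\sqrt K-1}{K}\,C(x).$$

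**Step 3: tightness.** The lower bound is due to [1], and we give a short example for completeness. Let every player have demand $n$. Take one fast link of capacity $Kn+1$ in parallel with $S$ slow links of capacity $1/(n+1)$, all of weight one.

If all flow uses the fast link, every marginal length equals $n+1$. So this profile is an NE, and its cost is $Kn$.

Now move a total of $\sqrt K-1$ evenly onto the slow links. As $S\to\infty$, the resulting cost tends to
$$\frac{Kn-\sqrt K+1}{\sqrt K}+(\sqrt K-1)(n+1)=(2\sqrt K-1)n+O(1).$$
Letting $n\to\infty$ completes the proof. ∎

## References

[1] U. Ayesta, O. Brun and B. J. Prabhu. Price of anarchy in non-cooperative load balancing games. *Performance Evaluation*, 68(12):1312–1332, 2011.

[2] U. Bhaskar, L. Fleischer and C.-C. Huang. The price of collusion in series-parallel networks. In *Integer Programming and Combinatorial Optimization (IPCO)*, 2010.

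[3] R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte. The dissection of rectangles into squares. *Duke Mathematical Journal*, 7:312–340, 1940.

[4] R. Cominetti, J. R. Correa and N. E. Stier-Moses. The impact of oligopolistic competition in networks. *Operations Research*, 57(6):1421–1437, 2009.

[5] J. Doncel, U. Ayesta, O. Brun and B. Prabhu. Is the price of anarchy the right measure for load-balancing games? *ACM Transactions on Internet Technology*, 14, 2014.

[6] T. Harks. Stackelberg strategies and collusion in network games with splittable flow. *Theory of Computing Systems*, 48:781–802, 2011.

[7] P. Hartman and G. Stampacchia. On some non-linear elliptic differential-functional equations. *Acta Mathematica*, 115:271–310, 1966.

[8] M. Haviv and T. Roughgarden. The price of anarchy in an exponential multi-server. *Operations Research Letters*, 35:421–426, 2007.

[9] A. Kishor and R. Niyogi. On the tragedy of the commons in heterogeneous distributed resource allocation. arXiv:2611.33172, 2026.

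[10] A. Orda, R. Rom and N. Shimkin. Competitive routing in multiuser communication networks. *IEEE/ACM Transactions on Networking*, 1(5):510–521, 1993.

[11] T. Roughgarden and F. Schoppmann. Local smoothness and the price of anarchy in splittable congestion games. *Journal of Economic Theory*, 156:317–342, 2015.

[12] T. Roughgarden and É. Tardos. How bad is selfish routing? *Journal of the ACM*, 49(2):236–259, 2002.

[13] T. Wu and D. Starobinski. On the price of anarchy in unbounded delay networks. In *GameNets*, 2006.

[14] Z. Wu, R. H. Möhring, Y. Chen and D. Xu. Selfishness need not be bad. arXiv:1712.07464, 2017.

[15] Z. Wu, R. H. Möhring and D. Xu. Selfishness need not be bad: a general proof. arXiv:1805.07762, 2018.
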